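\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}

\title{A short proof of the Colbois--Savo theorem on the first eigenvalue
of the magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colbois and Savo bounded from below the first magnetic Neumann eigenvalue of a
Riemannian cylinder with a closed potential, and proved that only products
attain the bound. We give a short, self-contained proof of their theorem. The
simplification is in the equality case, which follows from a single identity,
valid for every non-integer flux. We then deduce their estimate for plane
annuli, with a better constant when both boundary curves are convex.

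\medskip
\noindent\emph{Mathematics Subject Classification.} 58J50, 35P15.

\noindent\emph{Key words and phrases.} Magnetic Laplacian, first eigenvalue,
closed potential, rigidity.
\end{abstract}

\section{Introduction}

Let $(\Omega,g)$ be a \emph{Riemannian cylinder}, by which we mean
$[0,1]\times\mathbf S^1$ with an arbitrary smooth metric. A smooth real
$1$-form $A$ defines the connection $\nabla^Au=du-iuA$ on complex functions, and
with it the \emph{magnetic Laplacian} $\Delta_A=(\nabla^A)^\star\nabla^A$. Under
the magnetic Neumann condition, the lowest eigenvalue of $\Delta_A$ is
\begin{equation}\label{rayleigh}
\lambda_1(\Omega,A)=\min_{0\ne u\in C^\infty(\Omega,\C)}
\frac{\int_\Omega\abs{\nabla^Au}^2}{\int_\Omega\abs u^2}.
\end{equation}
This standard formula, including the fact that the minimum is attained, is all
the spectral theory that we use.

Throughout, $A$ is closed. Its \emph{flux} is $\Phi=\frac1{2\pi}\oint A$, the
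integral being taken once around a boundary circle. The distance $d(\Phi,\Z)$
from $\Phi$ to the integers depends neither on the circle nor on its orientation.

The role of the flux goes back to Shigekawa \cite{Sh} for closed manifolds, and
to Helffer, M.~and T.~Hoffmann-Ostenhof and Owen \cite{HHHO} for the Neumann
problem: $\lambda_1$ vanishes exactly when the flux is an integer. Colbois and
Savo \cite{CS0,CS1} made this quantitative on cylinders, and later studied plane
domains with several holes \cite{CS2}. In the opposite direction, Michetti,
Provenzano and Savo \cite{MPS} have given a sharp upper bound for cylinders in
terms of the area and the conformal modulus.

\subsection{The main lower bound}

Let $\mathcal F_\Omega$ be the set of smooth functions $\psi:\Omega\to\R$ which
have no critical point and are constant on each boundary circle. For
$\psi\in\mathcal F_\Omega$ put
$$
K=\frac{\max_\Omega\abs{\nabla\psi}}{\min_\Omega\abs{\nabla\psi}},
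\qquad L=\text{the greatest length of a level curve of }\psi.
$$
A \emph{Riemannian product} is a cylinder isometric to
$[0,a]\times\mathbf S^1(R)$ for some $a,R>0$. We prove the following result,
which is Theorem 1 of \cite{CS1}.

\begin{thm}[Colbois--Savo]\label{main}
Let $A$ be a closed $1$-form with flux $\Phi$ on a Riemannian cylinder $\Omega$,
and let $\psi\in\mathcal F_\Omega$.

\smallskip\noindent{\rm a)} One has
\begin{equation}\label{bound}
\lambda_1(\Omega,A)\ge\frac{4\pi^2}{KL^2}\,d(\Phi,\Z)^2 .
\end{equation}

\noindent{\rm b)} Suppose $\Phi\notin\Z$. Then \eqref{bound} is an equality if
and only if $\Omega$ is a Riemannian product $[0,a]\times\mathbf S^1(R)$ and
$\psi$ is an affine function of the first coordinate. In particular, equality
holds for some $\psi$ exactly when $\Omega$ is a Riemannian product.
\end{thm}

Part b) spells out two conditions which are tacit in \cite{CS1}, one on $\Phi$
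and one on $\psi$. Section \ref{sharp} shows that both are necessary. Nothing is
gained by allowing critical points of $\psi$ on $\partial\Omega$: then $K=\infty$
and the bound reads $\lambda_1\ge0$, which is strict for $\Phi\notin\Z$ by a).

For a) we keep the idea of \cite{CS1}, which is to integrate a one-dimensional
inequality over the level curves. Most of the work in \cite{CS1} goes into b), of
which we know no other proof. There one constructs normal coordinates and an
adapted gauge, and computes the eigenfunctions of a circle with general metric
and potential, as well as the spectrum of a product. An extremal function is then
expanded on each level curve, with coefficients depending on the level. For
half-integer flux the expansion has two terms, and a calculus lemma, proved by
cases in an appendix, is needed to show that the coefficients are constant.

We avoid these coefficients altogether, by measuring the arc length $s$ on each
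level curve \emph{from a point where the extremal function has maximal modulus}.
Once the potential is removed on the universal cover, the real part of the
normalized extremal function is then $\cos\mu s$ on every level, with the same
$\mu>0$. This function is constant along the gradient lines of $\psi$. Hence so
is $s$, and the metric is a product. No calculus lemma is needed, and
half-integer flux plays no special role.

Two of the ingredients are borrowed from elsewhere. Removing a closed potential
on a covering is standard; see \cite{HHHO}, where a double cover is used.
Recognizing an eigenfunction as a cosine of the arc length from its maximum is
familiar from the proof of Obata's theorem \cite{Ob}.

\subsection{Doubly connected plane domains}

Let $\Omega\subset\R^2$ be a smooth annulus whose inner boundary $\Sigma_1$ is
convex. It is \emph{strictly starlike} if each outward normal ray of $\Sigma_1$
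meets the outer boundary $\Sigma_2$ exactly once, and transversally. Let $\rho$
be the length of the ray up to that point, and $\alpha$ the angle it makes there
with the outward normal of $\Sigma_2$. Put $\beta=\min\rho$, $B=\max\rho$ and
$m=\min\cos\alpha$.

\begin{thm}\label{plane}
On a strictly starlike annulus, every closed potential with flux $\Phi$ satisfies
$$
\lambda_1(\Omega,A)\ge\frac{4\pi^2}{\abs{\Sigma_2}^2}\,\frac{\beta m}{B}\,
d(\Phi,\Z)^2 .
$$
When $\Sigma_2$ is convex too, the factor $m$ may be omitted.
\end{thm}

The first assertion is in Theorem 2 of \cite{CS1}, and we derive it with the same
function $\psi$. For convex $\Sigma_2$, that theorem has $\beta^2/B^2$ where we
have $\beta/B$. Bounds linear in $\beta/B$, with smaller constants, were obtained
in \cite[Theorem 1]{CS2} by covering $\Omega$ with overlapping annuli.

\section{Proof of the main theorem}

\subsection{Preliminaries and notation}\label{prelim}

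Set $\mu=2\pi\,d(\Phi,\Z)/L$, so that \eqref{bound} reads $\lambda_1\ge\mu^2/K$.

An affine change of $\psi$ affects neither $K$ nor $L$, so we assume that
$\max\abs{\nabla\psi}=1$ and that $\psi$ has range $[0,a]$. As there are no
critical points, the levels $0$ and $a$ are the two boundary circles. The field
$\nabla\psi/\abs{\nabla\psi}^2$ is orthogonal to the levels, and $\psi$ grows at
unit rate along it. Its flow therefore identifies $\Omega$ with
$[0,a]\times\R/\Z$, with coordinates $(r,t)$ in which
$$
\psi=r,\qquad g=h^2\,dr^2+\theta^2\,dt^2,\qquad \min h=1,\quad\max h=K.
$$
Here $h=1/\abs{\nabla\psi}$ and $\theta$ are smooth positive functions of $(r,t)$.

On the strip $[0,a]\times\R$ the lift of $A$ has a real primitive $\phi$, and
$\phi(r,t+1)=\phi(r,t)+2\pi\Phi$. Thus $v=e^{-i\phi}u$ is a one-to-one
correspondence between smooth functions $u$ on $\Omega$ and smooth functions $v$
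on the strip such that
\begin{equation}\label{twist}
v(r,t+1)=e^{-2\pi i\Phi}\,v(r,t).
\end{equation}
It satisfies $\abs v=\abs u$ and $\abs{dv}=\abs{\nabla^Au}$.

Arc length along a line $r=\text{const}$ is
$s(r,t)=\int_0^t\theta(r,\tau)\,d\tau$. A prime denotes the derivative with
respect to $s$ along such a line, so that $v'=\theta^{-1}\partial_tv$. On these
lines we use a classical form of Wirtinger's inequality.

\begin{lemma}\label{wirtinger}
Let $0<\ell\le L$, and let $w:\R\to\C$ be smooth with
$w(s+\ell)=e^{-2\pi i\Phi}w(s)$. Then
$\int_0^\ell\abs{w'}^2\ge\mu^2\int_0^\ell\abs w^2$, and equality implies
$w''=-\mu^2w$.
\end{lemma}

\begin{proof}
The Fourier series of the $\ell$-periodic function $e^{2\pi i\Phi s/\ell}w$ gives
$w=\sum_{k\in\Z}c_ke^{i\omega_ks}$, where $\omega_k=2\pi(k-\Phi)/\ell$ satisfies
$\abs{\omega_k}\ge\mu$. By Parseval's identity the two sides differ by
$\ell\sum_k(\omega_k^2-\mu^2)\abs{c_k}^2\ge0$. If this sum vanishes, only the
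frequencies $\pm\mu$ occur in $w$.
\end{proof}

\subsection{Proof of the lower bound}

Write $\iint F$ for $\int_0^a\int_0^1F\,\theta\,dt\,dr$. The inner integral is
the arc length integral over a level curve, whose length is at most $L$, and
$\int_\Omega F=\iint hF$. Using in turn $h\ge1$, Lemma \ref{wirtinger} and
$h\le K$, we find for every smooth $u$
\begin{equation}\label{chain}
\begin{aligned}
\int_\Omega\abs{\nabla^Au}^2
&=\iint\Big(\frac{\abs{\partial_rv}^2}{h}+h\abs{v'}^2\Big)\\
&\ge\iint\abs{v'}^2\ \ge\ \mu^2\iint\abs v^2
\ \ge\ \frac{\mu^2}{K}\int_\Omega\abs u^2 .
\end{aligned}
\end{equation}
This proves a). \qed

\subsection{Proof of the equality case}

Let $\Phi\notin\Z$, so that $\mu>0$, and suppose that $\lambda_1=\mu^2/K$. For a
minimizer $u$ in \eqref{rayleigh}, the three inequalities in \eqref{chain} are
equalities. As all the integrands are continuous, they give respectively:

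\medskip
\textbf{F1.} $\partial_rv=0$, that is, $v=v(t)$.

\textbf{F2.} $v''=-\mu^2v$ on every line $r=\text{const}$.

\textbf{F3.} $h=K$ wherever $v\ne0$.
\medskip

The function $\abs{v(t)}$ is periodic. Place the origin of $t$ at one of its
maximum points, and multiply $u$ by a complex constant so that $v(0)=1$. Then
$f=\operatorname{Re}v$ attains its maximum $1$ at $t=0$. On each line
$r=\text{const}$ it therefore solves $f''=-\mu^2f$, with $f=1$ and $f'=0$ at
$s=0$. Hence
\begin{equation}\label{cosine}
f(t)=\cos\big(\mu\,s(r,t)\big)\qquad\text{for all }(r,t).
\end{equation}

For fixed $t$, this confines the continuous function $r\mapsto s(r,t)$ to a
discrete set. So $s$ does not depend on $r$; consequently $\theta\,dt=ds$, and
all level curves have the same length $L$. By \eqref{cosine} again, $v\ne0$ on a
dense set. Thus $h$ is constant by F3, and $h\equiv1$ because $\min h=1$. We
conclude that
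$$
g=dr^2+ds^2,\qquad (r,s)\in[0,a]\times\R/L\Z,\qquad\psi=r,
$$
as claimed.

Conversely, for such $g$ and $\psi$ we have $K=1$, and we can take $t=s/L$. Let
$k$ be an integer nearest to $\Phi$. The function $v=e^{2\pi i(k-\Phi)t}$
satisfies \eqref{twist} and $\abs{dv}=\mu\abs v$. Hence $\lambda_1\le\mu^2$, and
\eqref{bound} is an equality. The proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{plane}: annuli in the plane}

Parametrize $\Sigma_1$ by arc length as $\gamma(t)$, with unit tangent $T$,
outward unit normal $N$ and curvature $\kappa\ge0$, so that $\dot N=\kappa T$. By
transversality $\rho(t)$ is smooth, and
$$
P(r,t)=\gamma(t)+r\rho(t)N(t),\qquad 0\le r\le1,
$$
defines coordinates on $\Omega$. We apply Theorem \ref{main} to $\psi=r$. One has
$$
\partial_rP=\rho N,\qquad\partial_tP=(1+r\rho\kappa)\,T+r\dot\rho\,N .
$$
Since $\abs{\partial_tP}$ is non-decreasing in $r$, we get $L=\abs{\Sigma_2}$.
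Moreover
$$
\abs{\nabla\psi}=\frac{\abs{\partial_tP}}{\abs{\partial_rP\wedge\partial_tP}}
=\frac1\rho\sqrt{1+\Big(\frac{r\dot\rho}{1+r\rho\kappa}\Big)^2}
$$
is also non-decreasing in $r$. At $r=0$ it equals $1/\rho$. At $r=1$ it equals
$1/(\rho\cos\alpha)$, because there $\nabla\psi$ is an outward normal to
$\Sigma_2$ and $\langle\nabla\psi,N\rangle=1/\rho$. Therefore
$$
K=\frac{B}{\min(\rho\cos\alpha)}\le\frac B{\beta m},
$$
which gives the first assertion.

Now $\rho\cos\alpha$ is the distance from $\gamma(t)$ to the tangent line of
$\Sigma_2$ at $P(1,t)$. If $\Sigma_2$ is convex, this line misses the open region
enclosed by $\Sigma_2$, so
$\rho\cos\alpha\ge\operatorname{dist}(\Sigma_1,\Sigma_2)$. The latter distance is
$\beta$, since the convexity of $\Sigma_1$ gives
$\operatorname{dist}(P(1,t),\Sigma_1)=\rho(t)$. Hence $K\le B/\beta$, and the
second assertion follows. \qed

\section{Sharpness of the conditions for equality}\label{sharp}

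\begin{ex}
If $\Phi\in\Z$, then $v=1$ satisfies \eqref{twist}, so $\lambda_1=0$. Both sides
of \eqref{bound} vanish whatever the metric. Thus integer flux must be excluded
from Theorem \ref{main}\,b).
\end{ex}

\begin{ex}
On the product $[0,1]\times\R/L\Z$ take $\psi=r+r^2$, where $r$ is the first
coordinate. The level curves have length $L$ and $\lambda_1=\mu^2$, but $K=3$.
For $\Phi\notin\Z$ the bound is then strict. Thus the condition on $\psi$ is
needed even on a product.
\end{ex}

\end{document}
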